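\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cc}{{\bf c}}

\begin{document}
\title{\bf An elementary proof of convergence in relative error\\
for the Fast Diffusion Equation on bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nonnegative solutions of $u_\tau=\Delta u^m$ in a bounded smooth domain of
$\RR^d$, with zero boundary data and $(d-2)_+/(d+2)<m<1$, vanish in finite
time. After rescaling they converge uniformly to a stationary profile.
Bonforte, Grillo and V\'azquez proved that the convergence is also uniform in
relative error. We give a one-page proof of their theorem, in which the
solution is compared with a single explicit barrier, made of the profile and
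a paraboloid. The argument uses only differential calculus, and the regularity
of the boundary plays no role in it. It also bounds the relative error
linearly by the absolute error at an earlier time.
\end{abstract}

\section{Introduction}

This note concerns the way in which solutions of the Fast Diffusion Equation
vanish. The problem is
\begin{equation}\label{FDE}
\left\{\begin{array}{ll}
u_\tau=\Delta(u^m) & \mbox{in }(0,\infty)\times\Omega,\\
u(0,\cdot)=u_0 & \mbox{in }\Omega,\\
u=0 & \mbox{on }(0,\infty)\times\partial\Omega,
\end{array}\right.
\end{equation}
where $\Omega\subset\RR^d$ is a bounded connected domain of class
$C^{2,\alpha}$, $m_s:=(d-2)_+/(d+2)<m<1$, and $u_0\ge0$ is bounded and not
identically zero. We take the basic theory for granted. There is a unique weak
solution, and it has a finite extinction time $T>0$. It is continuous in
$(0,T)\times\overline\Omega$, and it is positive, hence smooth, in
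$(0,T)\times\Omega$; see \cite{DKV,BV,LSU}, or the summary in
\cite[Section 1]{BF}. Data in $L^q(\Omega)$ with $q>\max\{1,d(1-m)/2\}$ are
covered as well, since the corresponding solutions are bounded at positive
times \cite{BV}.

\medskip
\noindent{\bf The rescaled flow and earlier results.} Define $v$ by
\begin{equation}\label{resc}
u(\tau,x)=\Big(\frac{T-\tau}{T}\Big)^{\frac1{1-m}}v(t,x),\qquad
t=T\log\frac{T}{T-\tau},
\end{equation}
so that $\tau\to T^-$ corresponds to $t\to\infty$. With $\cc=1/((1-m)T)$ we have
\begin{equation}\label{RFDE}
v_t=\Delta(v^m)+\cc\,v\quad\mbox{in }(0,\infty)\times\Omega,\qquad
v=0\quad\mbox{on }(0,\infty)\times\partial\Omega .
\end{equation}
The stationary problem is
\begin{equation}\label{ELL}
-\Delta(S^m)=\cc\,S\quad\mbox{in }\Omega,\qquad S=0\quad\mbox{on }\partial\Omega,
\end{equation}
and each of its solutions gives a separable solution of the original equation,
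\[
\mathcal U(\tau,x)=\Big(\frac{T-\tau}{T}\Big)^{\frac1{1-m}}S(x).
\]
Berryman and Holland \cite{BH} showed that $v$ approaches positive solutions of
\eqref{ELL} along sequences of times. In our range of $m$ the function $v$ is
bounded \cite{DKV}, and a theorem of Feireisl and Simondon selects a single
limit.

\begin{thm}[\cite{FS}, Theorem 3.1]\label{thm.FS}
In the above setting there is a positive classical solution $S$ of \eqref{ELL}
such that $v(t)\to S$ in $C(\overline\Omega)$ as $t\to\infty$.
\end{thm}

Since $S$ vanishes on $\partial\Omega$, this statement gives no control of
$v/S$ near the boundary. Bonforte, Grillo and V\'azquez
\cite[Theorem 2.1]{BGV} took it as their starting point and proved that
$v/S\to1$ uniformly in $\Omega$. We start from the same point and do the
following.

\smallskip
\noindent(i) In Section \ref{sec.rel} we give a new proof of their result,
Theorem \ref{thm.main} below. It follows at once from Proposition
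\ref{prop.key}, an estimate valid in every bounded open set and for every
$0<m<1$, whose proof quotes no other result.

\smallskip
\noindent(ii) In Section \ref{sec.compl} we observe that this estimate carries
rates of convergence from the absolute error to the relative error, and we
record a variant of the argument for smooth domains. The entropy method by
which \cite{BGV} obtains rates for $m$ near $1$ is a separate matter and is not
revisited here.

\medskip
\noindent{\sc Notations.} We write $\|\cdot\|_\infty$ for the supremum norm on
$\Omega$, and
\[
p=1/m>1,\qquad w=v^m,\qquad V=S^m,\qquad h=w-V .
\]

\section{Convergence in relative error}\label{sec.rel}

\begin{thm}[Bonforte, Grillo and V\'azquez]\label{thm.main}
Let $u$ solve \eqref{FDE}, let $T$ be its extinction time, and let $S$ be the
profile given by Theorem {\rm\ref{thm.FS}}. Then
\[
\lim_{\tau\to T^-}\Big\|\frac{u(\tau,\cdot)}{\mathcal U(\tau,\cdot)}-1\Big\|_\infty
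=\lim_{t\to\infty}\Big\|\frac{v(t,\cdot)}{S}-1\Big\|_\infty=0 .
\]
\end{thm}

Let us recall the earlier approaches. The proof in \cite{BGV} works with the
equation for $w/V-1$, whose coefficients are singular on $\partial\Omega$. It
combines the Global Harnack Principle of DiBenedetto, Kwong and Vespri
\cite{DKV}, estimates for $\nabla V$ and for the distance function, a barrier
in a thin boundary strip, and an approximation of the domain. The method was
carried over to hyperbolic space in \cite{GM}.

A second approach comes from Bonforte and Figalli \cite[Section 4]{BF}, who
used it to make Theorem \ref{thm.main} quantitative; see also \cite{KY}. One
integrates the equation in time and estimates time averages of the relative
error through the boundary behaviour of the Green function. The
B\'enilan--Crandall inequality \cite{BC} then turns the averaged bounds into
pointwise ones. Akagi, Ikoma and Maekawa \cite[Appendix B]{AIM} prove the
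uniform convergence of the relative error by such a passage through time
averages, and this is the most direct earlier route that we know. Convergence
in stronger norms follows from the boundary regularity theory of Jin and Xiong
\cite{JX}. A survey is given in \cite{BF2}.

From \cite{BGV} we keep the idea of a barrier whose boundary values decrease in
time. The first contact argument and the use of a paraboloid are classical
devices of the maximum principle, and the time factor of our barrier is that of
the separable solutions. What seems to be new is their combination
\eqref{barrier}, applied to the difference $h$ in the whole of $\Omega$. With it
we need no Harnack inequality, Green function, time monotonicity or Hopf lemma,
and we never compare $w$ or $V$ with the distance to the boundary.

\subsection{The difference and its equation}

In terms of $w$ and $V$, the equations in \eqref{RFDE} and \eqref{ELL} read
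\begin{equation}\label{wV}
p\,w^{p-1}w_t=\Delta w+\cc\,w^p,\qquad -\Delta V=\cc\,V^p .
\end{equation}
Hence $h=w-V$ satisfies
\begin{equation}\label{eq.h}
p\,w^{p-1}h_t-\Delta h=\cc\,(w^p-V^p).
\end{equation}
We show that a small absolute error becomes a small relative error after a
fixed time.

\begin{prop}\label{prop.key}
Let $p>1$ and $\cc>0$, and let $\Omega$ be any open subset of the ball
$B_R(0)\subset\RR^d$. There are $\ell,\delta>0$, depending only on $p,\cc,d,R$,
with the following property. Suppose that $w\in C([0,\ell]\times\overline\Omega)$
and $V\in C(\overline\Omega)$ vanish for $x\in\partial\Omega$ and are positive
classical solutions of \eqref{wV} in $(0,\ell)\times\Omega$. If
$\|w(0)-V\|_\infty<\delta$, then
\begin{equation}\label{key}
|w(\ell,x)-V(x)|\le\frac{\ell}{\delta}\,\|w(0)-V\|_\infty\,V(x)
\qquad\mbox{for all }x\in\Omega .
\end{equation}
\end{prop}

\subsection{The barrier}

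Fix $\ell\in(0,1/3]$ with $3\cc\ell\le2^{-p}$, and put $\kappa=d/R^2$. The
paraboloid $\psi(x)=1-|x|^2/(2R^2)$ satisfies $1/2\le\psi\le1$ and
$-\Delta\psi=\kappa$ in $\overline\Omega$. For $0\le t\le\ell$ let
\[
b(t)=\mu\,(\ell-t)^{\frac1{1-m}},\qquad
\beta(t)=-b'(t)=\frac{\mu}{1-m}\,(\ell-t)^{\frac m{1-m}} .
\]
Then $b\le\ell\beta$ and $\beta^p=\mu^{p-1}(1-m)^{-p}\,b$. Since $p>1$, we can
choose $\mu>0$ so that
\begin{equation}\label{mu}
p\,(3\beta)^p=\kappa\,b .
\end{equation}
We set $\delta=b(0)/2$ and define the barrier
\begin{equation}\label{barrier}
B(t,x)=t\,V(x)+b(t)\,\psi(x).
\end{equation}
It starts from $B(0,\cdot)\ge\delta$, ends at $B(\ell,\cdot)=\ell V$, and is
positive on $[0,\ell)\times\overline\Omega$. In $(0,\ell)\times\Omega$ it
satisfies
\begin{equation}\label{B}
B\le\ell\,(V+\beta),\qquad B_t\ge V-\beta,\qquad
-\Delta B=\cc\,t\,V^p+\kappa b\ge\kappa b .
\end{equation}
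The two cases of the next proof reflect its two terms. Where $V$ is large
compared with $\beta$, the growth of $tV$ makes up for the decay of $b\psi$.
Where $V$ is small, the coefficient $w^{p-1}$ of the time derivative is small,
and the concavity of $\psi$ prevails.

\subsection{Proof of Theorem \ref{thm.main}}

\begin{proof}[Proof of Proposition {\rm\ref{prop.key}}]
Take any $\lambda$ with $\|h(0)\|_\infty/\delta<\lambda\le1$. We claim that
\begin{equation}\label{claim}
|h|<\lambda B\qquad\mbox{in }[0,\ell)\times\overline\Omega .
\end{equation}
This holds at $t=0$, and it holds on $\partial\Omega$, where $h=0$. If it fails
somewhere, then by compactness there are a first time $t_*\in(0,\ell)$, a point
$x_*\in\Omega$ and a sign $\sigma=\pm1$ such that $\sigma h=\lambda B$ at
$(t_*,x_*)$. From now on all functions are evaluated at this point.

Since $\lambda B-\sigma h\ge0$ for $t\le t_*$, we have
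$\lambda B_t\le\sigma h_t$ and $\lambda\Delta B\ge\sigma\Delta h$. Put
$M=\max\{w,V\}$. By \eqref{eq.h} and the mean value theorem,
\[
\lambda\,\big(p\,w^{p-1}B_t-\Delta B\big)\le\cc\,|w^p-V^p|
\le\cc\,p\,M^{p-1}\lambda B .
\]
Dividing by $\lambda$ and using \eqref{B}, we get
\begin{equation}\label{contact}
p\,w^{p-1}(V-\beta)+\kappa b\le\cc\ell\,p\,M^{p-1}(V+\beta).
\end{equation}
Moreover $|w-V|=\lambda B\le(V+\beta)/3$.

\smallskip
\noindent$\bullet$ {\sl Case $V\ge2\beta$.} Here $V-\beta\ge V/2$ and
$V+\beta\le3V/2$. Thus $|w-V|\le V/2$, and so $w\ge M/2$. Dropping $\kappa b$
from \eqref{contact} and dividing by $pM^{p-1}V$, we find
$2^{-p}\le\frac32\cc\ell$. This contradicts the choice of $\ell$.

\smallskip
\noindent$\bullet$ {\sl Case $V<2\beta$.} Here $V+\beta<3\beta$. Thus
$|w-V|<\beta$, and so $M<3\beta$. Now \eqref{contact}, the bound
$3\cc\ell\le1$ and \eqref{mu} give
\[
\kappa b\le(1+3\cc\ell)\,p\,M^{p-1}\beta\le\tfrac23\,p\,(3\beta)^p
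=\tfrac23\,\kappa b ,
\]
which is impossible because $b(t_*)>0$.

\smallskip
This proves \eqref{claim}. Letting $t\to\ell$ we obtain
$|h(\ell,\cdot)|\le\lambda\ell V$, and \eqref{key} follows as $\lambda$
decreases to $\|h(0)\|_\infty/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm.main}}]
By Theorem \ref{thm.FS}, $\|w(t)-V\|_\infty\le\|v(t)-S\|_\infty^m\to0$. Hence,
for all large $t$, Proposition \ref{prop.key} applies to $w(t+\cdot,\cdot)$ and
gives
\begin{equation}\label{lin}
\Big\|\frac{w(t+\ell)}{V}-1\Big\|_\infty\le\frac\ell\delta\,\|w(t)-V\|_\infty .
\end{equation}
So $w/V\to1$ uniformly in $\Omega$, and the same is true of $v/S=(w/V)^p$.
Finally, $u(\tau,\cdot)/\mathcal U(\tau,\cdot)=v(t,\cdot)/S$ by \eqref{resc}.
\end{proof}

\section{Complements}\label{sec.compl}

Nothing in this section is needed for the proof above.

\subsection{Rates and rough domains}

Estimate \eqref{lin} is linear, and in the opposite direction we have
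$\|w-V\|_\infty\le\|V\|_\infty\|w/V-1\|_\infty$. Therefore $\|v^m-S^m\|_\infty$
decays at a given exponential or algebraic rate if and only if
$\|v/S-1\|_\infty$ does. Choi, McCann and Seis \cite{CMS} have a linear estimate
with a weaker, weighted $L^2$ norm on the right-hand side. It is proved in
smooth domains, for solutions whose relative error is already uniformly small.

The smoothness of $\Omega$ and the restriction $m>m_s$ entered our proof only
through the facts recalled in the Introduction. Thus, in any bounded open set
and for any $0<m<1$, a positive classical solution of \eqref{RFDE} that is
continuous up to the boundary, and converges uniformly to a positive stationary
solution, converges to it in relative error. We do not claim that Theorem
\ref{thm.FS} holds in this generality. The expectation that the boundary should
not matter came from the lifetime estimate of Cranston and McConnell \cite{CM}
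for conditioned Brownian motion, which likewise asks nothing of the boundary.

\subsection{A variant for smooth domains}

If one is willing to quote elliptic boundary estimates, the distinction of cases
can be avoided. Let $\Omega$ be of class $C^{2,\alpha}$, and let $\zeta$ solve
$-\Delta\zeta=1$ in $\Omega$ with $\zeta=0$ on $\partial\Omega$. Both $\zeta$ and
$V$ belong to $C^1(\overline\Omega)$, and the normal derivative of $V$ does not
vanish, by Hopf's lemma \cite[Lemma 3.4, Theorems 6.14 and 9.15]{GT}. Hence
$0\le\zeta\le C_0V$ for some constant $C_0$.

Let $A$ be an upper bound for $p\max\{w,V\}^{p-1}$ in $[1,\infty)\times\Omega$.
Fix $t_1\ge2$, and put $\eta=\sup_{t_1-1\le t\le t_1}\|h(t)\|_\infty$ and
\[
Z(t,x)=\eta\,\big[\,t_1-t+(1+\cc)A\,\zeta(x)\big].
\]
In $(t_1-1,t_1]\times\Omega$ we have, by \eqref{eq.h},
\[
p\,w^{p-1}Z_t-\Delta Z\ge\cc A\eta\ge\big|p\,w^{p-1}h_t-\Delta h\big| ,
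\]
and $Z\ge|h|$ on the parabolic boundary. The weak maximum principle, which here
requires only that $w^{p-1}>0$, gives $|h|\le Z$. In particular
$|h(t_1,\cdot)|\le(1+\cc)AC_0\,\eta\,V$. Since $\eta\to0$ as $t_1\to\infty$, we
obtain Theorem \ref{thm.main} again. This is the usual barrier proof of a
boundary gradient estimate. Unlike those of Proposition \ref{prop.key}, its
constants depend on $\partial\Omega$ and on the solution.

\end{document}
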